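\documentclass{article}
\usepackage{amssymb,amsmath}

\def\epsilon{\varepsilon}\def\phi{\varphi}\def\kappa{\varkappa}
\def\le{\leqslant}\def\ge{\geqslant}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}
\def\Re{\mathop{\rm Re}\nolimits}\def\Im{\mathop{\rm Im}\nolimits}
\def\fP{{\mathfrak P}}\def\fQ{{\mathfrak Q}}\def\fR{{\mathfrak R}}
\def\fG{{\mathfrak G}}\def\fZ{{\mathfrak Z}}
\def\fp{{\mathfrak p}}\def\fr{{\mathfrak r}}\def\fu{{\mathfrak u}}
\def\cU{{\cal U}}\def\cV{{\cal V}}\def\cF{{\cal F}}\def\cL{{\cal L}}
\def\bm{{\mathbf m}}\def\bn{{\mathbf n}}
\def\Gms{{\rm Gms}}\def\Ams{{\rm Ams}}
\def\Pol{{\rm Pol}}\def\SPol{{\rm SPol}}
\def\Hel{{\rm Hel}}\def\SHel{{\rm SHel}}
\def\vv{\curlyvee}\def\wt{\widetilde}
\def\la{\langle}\def\ra{\rangle}
\def\sect#1{\bigskip\noindent{\large\bf #1}\nopagebreak\medskip}
\def\sub#1{\smallskip{\bf #1}}
\def\st#1{\smallskip{\sc #1}}
\def\qed{\hfill$\square$\smallskip}

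\begin{document}

\begin{center}
{\Large\bf Hellinger polymorphisms, the closure of the symmetry group
of a Poisson process, and its universality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\sc Abstract.}
{\footnotesize
Neretin extended the action of the group $\{q:\ q'-1\in L^1\}$ on a space of Poisson configurations to a functor with values in $\R^*$-polymorphisms. The image of this functor is not closed. We extend the functor to a larger category, whose morphisms satisfy a Hellinger condition and carry a Gaussian parameter. The new image is exactly the closure of the group, and it consists of all infinitely divisible polymorphisms.

This closure is universal for the maximal symmetry group $G=\{q:\ \sqrt{q'}-1\in L^2\}$. Every unitary representation of $G$ extends to it. A quasiinvariant action of $G$ extends to an action of the closure by polymorphisms if and only if the measure preserving subgroup of $G$ has an equivalent invariant probability measure. We also prove a dichotomy of Howe--Moore type for $G$.}

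\medskip

\sub{0.0. Notation and terminology.}
Measure spaces are Lebesgue spaces with $\sigma$-finite measures. Atoms are allowed, unless the measure is called continuous. We write $\R^*$ for the multiplicative group of positive reals, $x$ for the coordinate on it, and $\|\fu\|$ for the total mass of a measure $\fu$. {\it Weak} convergence of measures is tested on bounded continuous functions, {\it vague} convergence on compactly supported ones. A {\it simple} function takes finitely many values and vanishes outside a set of finite measure. Hilbert spaces are separable, and unitary representations are strongly continuous.

\sub{0.1. Groups.}
Let $(M,\mu)$ have a continuous infinite measure. Let $\Gms(M)$ be the group of bijections leaving $\mu$ quasiinvariant, and define $q'$ by $\mu(qA)=\int_Aq'\,d\mu$. We need three subgroups:
$$
\Ams_\infty=\{q'=1\}\ \subset\ \Gms_\infty=\{q'-1\in L^1\}\ \subset\ G=\{\sqrt{q'}-1\in L^2\}.
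$$
Put $U(q)f=(f\circ q^{-1})\sqrt{(q^{-1})'}$. The strong operator topology in $L^2(M)$ makes $\Gms(M)$ a Polish group. The same formula gives an isometric action of $G$ on the affine space $1+L^2(M)$. We equip $G$ with the topology of pointwise convergence on this space. It is Polish by \cite[Theorem C]{DKR}, where $G$ is called ${\rm Aut}_2$.

Let $\Omega(M)$ be the space of configurations on $M$ with the Poisson measure $\pi_\mu$. This measure is quasiinvariant under compactly supported diffeomorphisms \cite{VGG} and under $\Gms_\infty$ \cite{N92}. The group of all $q\in\Gms(M)$ with this property is $G$, see \cite{Tak}, \cite{DKR}.

\sub{0.2. The extension problem.}
Let $(A,\alpha)$, $(B,\beta)$ be probability spaces. An $\R^*$-{\it polymorphism}, or simply a polymorphism, is a measure $\fR$ on $A\times B\times\R^*$ such that $\fR$ projects to $\alpha$ and $x\fR$ projects to $\beta$. These measures form a category $\Pol$. A transformation $g\in\Gms(A)$ is identified with the image of $\alpha$ under $a\mapsto(a,ga,g'(a))$.

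In \cite[0.3--0.5]{N02} Neretin poses two problems. The first is to find the closure of a given action of a large group in polymorphisms. The second is to extend such actions to the semigroup that acts in all unitary representations of the group. The main result of \cite{N02} (Theorems A, B) is a functor $\omega$ from $\vv$-polymorphisms of bordered spaces to polymorphisms of Poisson spaces, which extends the action of $\Gms_\infty$. This functor is not defined on all of $G$, and its image is smaller than the closure of $\Gms_\infty$.

\st{Example.}
Let $M=\R$. Let $q_j$ be the increasing map that is identical on $(-\infty,j]$, has derivative $1+j^{-1/2}$ on $[j,2j]$, and has derivative $1$ afterwards. The corresponding transformations of $\Omega(\R)$ converge to a polymorphism that fixes each configuration and has an independent lognormal ``derivative''. By Theorem A below, it does not come from a $\vv$-polymorphism.

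\sub{0.3. Earlier work.}
Extension theorems for unitary representations of $\Gms$ and $\Gms_\infty$ are in \cite{N92}, see also \cite{N96}. They follow Olshanski's semigroup method \cite{Ols}, whose technique of fixed vectors we also use. Spherical functions in this setting were considered in \cite{Ism}, and the foundations of $\Pol$ are in \cite{N13}. In \cite{N23} it is shown, for a wide class of groups, that a quasiinvariant action gives a functor from a category of double cosets to $\Pol$. That paper also gives a semi-constructive description of closures, and asks whether it is reasonable to compactify $\Pol$.

Danilenko, Kosloff and Roy \cite{DKR} proved that $G$ is closed in $\Gms(\Omega(M))$ and identified its Koopman operators with Weyl operators. This settles the invertible part of the closure problem. Measure preserving infinitely divisible joinings of Poisson processes were described in \cite{Roy}, see also \cite{DFLP}. This is the case $x\equiv1$ of Theorem A.c. The opposite case, with empty base spaces, belongs to Le Cam's theory of infinitely divisible experiments \cite{LeC}, \cite{JMS}, where the Gaussian term is familiar.

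\sub{0.4. The results of the paper.}
We define a category $\Hel$ of {\it Hellinger polymorphisms} and a locally compact enlargement $\SHel$, in which mass may escape to $x=0$ and $x=\infty$. We prove the following.

--- The functor $\omega$ extends to $\Hel$, with an explicit formula. It is a homeomorphism onto the set of all infinitely divisible polymorphisms of Poisson spaces (Theorem A).

--- The closure of $\Gms_\infty$, and of $G$, in $\Pol(\Omega(M),\Omega(M))$ is exactly $\omega(\Hel(M,M))$. The closure in a natural compactification of $\Pol$ is $\SHel(M,M)$ with one point added (Theorem B).

--- Every unitary representation of $G$ extends to $\SHel(M,M)$. It is the sum of a representation vanishing at infinity and a representation of $\Gms(M)$ (Theorem C).

--- We determine exactly which quasiinvariant actions of $G$ extend to homomorphisms $\Hel(M,M)\to\Pol(A,A)$ (Theorem D).

Thus the first problem of 0.2 is solved for the Poisson action, and the second one for all actions of $G$.

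\sub{0.5. Structure of the paper.}
Section 1 compactifies $\Pol$. Section 2 introduces $\Hel$ and $\SHel$. In Section 3 we construct the functor and prove Theorems A and B. Theorems C and D are proved in Sections 4 and 5.

\sect{1. Subpolymorphisms}

\sub{1.1. Definition.}
Let $(A,\alpha)$, $(B,\beta)$ be probability spaces. A {\it subpolymorphism} is a measure $\fR$ on $A\times B\times\R^*$ such that the projection of $\fR$ to $A$ is $\le\alpha$ and the projection of $x\fR$ to $B$ is $\le\beta$. It is a polymorphism if and only if $\|\fR\|=\|x\fR\|=1$.

Denote the set of subpolymorphisms by $\SPol(A,B)$. Let $\fr[A_1,B_1]$ be the projection to $\R^*$ of the restriction of $\fR$ to $A_1\times B_1\times\R^*$. We use the topology of vague convergence of all the measures $\fr[A_1,B_1]$. On $\Pol(A,B)$ the total masses of $\fR$ and $x\fR$ are fixed. Hence there we get weak convergence of $\fr[A_1,B_1]$ and $x\fr[A_1,B_1]$, which is the topology of \cite[1.7]{N02}.

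For $\fP\in\SPol(A,B)$ and $\fQ\in\SPol(B,C)$, write $\fQ=\int\fQ_b\,d\beta(b)$ and define the product by
$$
\int\phi\,d(\fQ\fP)=\iint\phi(a,c,xy)\,d\fQ_b(c,y)\,d\fP(a,b,x).
$$

\sub{1.2. The Mellin--Markov transform.}
For $\Re w=1/2$ define $T_w(\fR):L^2(B)\to L^2(A)$ by
$$
\int f\cdot T_w(\fR)g\,d\alpha=\int f(a)g(b)x^w\,d\fR.
$$
It is a contraction by the Cauchy--Schwarz inequality. Fubini's theorem gives $T_w(\fQ\fP)=T_w(\fP)T_w(\fQ)$. The usual product of polymorphisms satisfies the same identity \cite[\S6]{N13}, so by the next lemma it agrees with ours.

\st{Lemma 1.1.}
{\it The space $\SPol(A,B)$ is compact and metrizable. The map $\fR\mapsto(T_w(\fR))_{\Re w=1/2}$ is a homeomorphism onto its image for the weak operator topology. In particular, the product is separately continuous.}

\st{Proof.}
Realize $A$, $B$ as compact metric spaces. For $\phi\in C_c(\R^*)$ and $|f|,|g|\le1$, the integral $\int f(a)g(b)\phi(x)\,d\fR$ is Lipschitz in $f$ and $g$ for the $L^1$-norms, uniformly in $\fR$. So our topology is the vague topology on $A\times B\times\R^*$, in which $\SPol(A,B)$ is closed and bounded. Since $\sqrt x\le\sqrt\epsilon\,(1+x)$ outside $[\epsilon,1/\epsilon]$, the map $T_w$ is continuous. Injectivity is the uniqueness theorem for the Fourier transform.
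\qed

\sect{2. Hellinger polymorphisms of bordered spaces}

\sub{2.1. Definition.}
Let $(M,\mu)$, $(N,\nu)$ be arbitrary measure spaces. Put $M^\vv=M\cup\{\infty\}$, and extend functions on $M$ by $0$ at $\infty$. Let $P$ be a measure on
$$
E=\bigl(M^\vv\times N^\vv\setminus\{(\infty,\infty)\}\bigr)\times\R^*.
$$
Denote by $\mu_P$ the projection of $P|_{m\in M}$ to $M$, by $\nu_P$ the projection of $xP|_{n\in N}$ to $N$, and by $\fp$ the projection of $P$ to $\R^*$.

A {\it Hellinger subpolymorphism} is a pair $\fP=(P,\lambda)$, where $\lambda=\lambda(\fP)$ is a finite measure on $[0,\infty]$, such that $\mu_P\le\mu$, $\nu_P\le\nu$, and
\begin{equation}\label{def}
\lambda\ \ge\ (\sqrt x-1)^2\,\fp+\|\mu-\mu_P\|\,\delta_0+\|\nu-\nu_P\|\,\delta_\infty.
\end{equation}
It is a {\it Hellinger polymorphism} if $\lambda\{0\}=\lambda\{\infty\}=0$. The sets of these objects are $\SHel(M,N)$ and $\Hel(M,N)$.

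We call $b=\lambda\{1\}$ the {\it Gaussian parameter}. Let $\wt P$ be the unique extension of $P$ to $M^\vv\times N^\vv\times\R^*$ such that $(\sqrt x-1)^2\wt P$ projects to the restriction of $\lambda$ to $\R^*\setminus\{1\}$. Mass at the point $(\infty,\infty,1)$ is always discarded. So a Hellinger polymorphism is the same as a pair $(\wt P,b)$ with
$$
\mu_P=\mu,\qquad \nu_P=\nu,\qquad \int(\sqrt x-1)^2\,d\wt P<\infty,\qquad b\ge0.
$$
We have $x\le2+2(\sqrt x-1)^2$ and $1\le2x+2(\sqrt x-1)^2$. Therefore
\begin{equation}\label{bound}
\int_{\{m\in A\}\cup\{n\in B\}}(1+x)\,dP\le4\bigl(\mu(A)+\nu(B)+\|\lambda\|\bigr).
\end{equation}

\st{Examples.}
1) The $\vv$-polymorphisms of \cite{N02} are the Hellinger polymorphisms with $b=0$ and $\int|x-1|\,d\wt P<\infty$.

2) For $q\in G$, let $\wt P$ be the image of $\mu$ under $m\mapsto(m,qm,q'(m))$, and let $b=0$. We identify $q$ with this element. Then $\|\lambda(q)\|=\|\sqrt{q'}-1\|_2^2$.

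3) The element $\fG_b\in\Hel(M,M)$ has the same $P$ as the identity map, and $\lambda=b\delta_1$.

\sub{2.2. Convergence.}
Define $\fp[A,B]$ as in 1.1. Here $A$ is a subset of $M$ of finite measure or $A=M^\vv$, similarly for $B$, and the pair $(M^\vv,N^\vv)$ is excluded. We equip $\SHel(M,N)$ with the topology of vague convergence of all $\fp[A,B]$ together with weak convergence of $\lambda$ on $[0,\infty]$. The embedding of $G$ is continuous, since convergence in $G$ gives $L^2$-convergence of $\sqrt{q'}-1$ and of $(1_B\circ q)\sqrt{q'}$.

\st{Lemma 2.1.}
{\it The sets $\{\|\lambda\|\le C\}$ in $\SHel(M,N)$ are compact and metrizable.}

\st{Proof.}
Realize $M$, $N$ as second countable locally compact spaces with Radon measures, and $M^\vv$, $N^\vv$ as their one-point compactifications. As in Lemma 1.1, convergence of all $\fp[A,B]$ is vague convergence on $E$. By (\ref{bound}), any sequence in our set has a subsequence with $P_j\to P$ vaguely and $\lambda_j\to\lambda$ weakly. The inequalities $\mu_P\le\mu$, $\nu_P\le\nu$, and the inequality (\ref{def}) on $\R^*$, pass to the limit.

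Let $\mu(A)<\infty$, and let $\phi\in C_c(\R^*)$ satisfy $1_{[\epsilon,1/\epsilon]}\le\phi\le1$. By (\ref{def}),
$$
\mu(A)-\int1_A(m)\phi(x)\,dP_j\le(1-\sqrt\epsilon)^{-2}\bigl(\lambda_j[0,\epsilon]+\epsilon C\bigr).
$$
Letting $j\to\infty$, $\epsilon\to0$, and $A\uparrow M$, we get $\|\mu-\mu_P\|\le\lambda\{0\}$. The inequality at $\infty$ follows by the symmetry that replaces $P$ with the image of $xP$ under $(m,n,x)\mapsto(n,m,1/x)$.
\qed

\sub{2.3. The product.}
Let $\fP\in\Hel(M,N)$ and $\fQ\in\Hel(N,K)$. Disintegrate $Q|_{n\in N}$ over $\nu$ into probability measures $Q_n$ on $K^\vv\times\R^*$, and put $Q_\infty=\delta_{(\infty,1)}$. Define $\fR=\fQ\fP$ by $b(\fR)=b(\fP)+b(\fQ)$ and
\begin{equation}\label{prod}
\int\phi\,d\wt R=\iint\phi(m,k,xy)\,dQ_n(k,y)\,d\wt P(m,n,x)+\int_{n=\infty}\phi(\infty,k,y)\,d\wt Q.
\end{equation}
The two marginal conditions follow from $\|Q_n\|=1$ and $\nu_P=\nu$. The Hellinger condition follows from $\sqrt{xy}-1=\sqrt x(\sqrt y-1)+(\sqrt x-1)$, which gives
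\begin{equation}\label{tri}
\|\lambda(\fQ\fP)\|^{1/2}\le\|\lambda(\fP)\|^{1/2}+\|\lambda(\fQ)\|^{1/2}.
\end{equation}
On $\vv$-polymorphisms this is the product (15) of \cite{N02}, and on $G$ it is composition. Associativity will follow from Theorem A.

\sub{2.4. Partitions and density of the group.}
A {\it partition} $\cU$ is a decomposition $M^\vv=M_1\cup\dots\cup M_k\cup M_\infty$ with $k\ge0$, $\infty\in M_\infty$, and $0<\mu_i=\mu(M_i)<\infty$ for $i\le k$. Latin indices denote finite elements of the partition, and Greek indices may also equal $\infty$. Given partitions of $M$ and $N$, let $\fp_{\alpha\beta}$ be the projection to $\R^*$ of the restriction of $\wt P$ to $M_\alpha\times N_\beta\times\R^*$. The symbol $\sum'$ denotes summation over $(\alpha,\beta)\ne(\infty,\infty)$.

\st{Lemma 2.2.}
{\it Let $\mu$ be continuous and infinite. Then $\Gms_\infty$ is dense in $\SHel(M,M)$. Any finite measure on $\R^*\setminus\{1\}$ equals $\lambda(q)$ for some $q\in G$.}

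\st{Proof.}
A neighborhood of $\fP$ is specified by $\lambda$ and by the measures $\fp_{\alpha\beta}$, $(\alpha,\beta)\ne(\infty,\infty)$, of one partition. Put $d_i=(\mu-\mu_P)(M_i)$ and $\wt d_i=(\mu-\nu_P)(M_i)$. By (\ref{def}), the measure
$$
\zeta=\lambda-(\sqrt x-1)^2{\sum}'\fp_{\alpha\beta}-\sum d_i\delta_0-\sum\wt d_i\delta_\infty
$$
is positive. Choose finitely supported measures $\zeta^\epsilon$ on $\R^*\setminus\{1\}$ that converge weakly to $\zeta$ as $\epsilon\to0$. Put
$$
\fp^\epsilon_{ij}=\fp_{ij},\quad
\fp^\epsilon_{i\infty}=\fp_{i\infty}+d_i\delta_\epsilon,\quad
\fp^\epsilon_{\infty i}=\fp_{\infty i}+\epsilon\wt d_i\delta_{1/\epsilon},\quad
\fp^\epsilon_{\infty\infty}=\frac{\zeta^\epsilon}{(\sqrt x-1)^2}.
$$
Then $\sum_\beta\|\fp^\epsilon_{i\beta}\|=\sum_\alpha\|x\fp^\epsilon_{\alpha i}\|=\mu_i$.

Choose disjoint sets $C_{\alpha\beta}\subset M_\alpha$ of measures $\|\fp^\epsilon_{\alpha\beta}\|$, and disjoint sets $D_{\alpha\beta}\subset M_\beta$ of measures $\|x\fp^\epsilon_{\alpha\beta}\|$. All these measures are finite. Identify $C_{\alpha\beta}$ and $D_{\alpha\beta}$ with $\R^*\times[0,1]$, carrying the measures $\fp^\epsilon_{\alpha\beta}\times dt$ and $x\fp^\epsilon_{\alpha\beta}\times dt$ respectively. Let $q^\epsilon:C_{\alpha\beta}\to D_{\alpha\beta}$ be the identity in these coordinates, so that its derivative is $x$. The two remaining sets lie in $M_\infty$ and have infinite measure. Map one onto the other preserving the measure.

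We get $q^\epsilon\in\Gms_\infty$ with matrix $(\fp^\epsilon_{\alpha\beta})$, up to mass at $1$ in the entry $(\infty,\infty)$. As $\epsilon\to0$, the other entries converge vaguely to $\fp_{\alpha\beta}$, and $\lambda(q^\epsilon)\to\lambda$. This proves density.

For the second claim take $k=0$ and the $\sigma$-finite measure $\fp_{\infty\infty}=(\sqrt x-1)^{-2}\lambda$, and choose $C_{\infty\infty}$, $D_{\infty\infty}$ with complements of infinite measure.
\qed

\sect{3. The functor and the closure}

\sub{3.1. Configurations.}
Configurations are counted with multiplicities, so $\Omega(M)$ is a semigroup under superposition. For a simple function $f$ put
$$
e_f(\bm)=e^{-\int f\,d\mu}\prod_{m\in\bm}(1+f(m)).
$$
These functions are total in $L^2(\Omega(M))$, and $\int e_fe_g\,d\pi_\mu=\exp\int fg\,d\mu$. The map $f\mapsto e_f$ extends continuously to all $f\in L^2(M)$. See \cite[\S2]{DKR} or \cite[X.4]{N96}.

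A polymorphism $\Omega(M)\to\Omega(N)$ is {\it infinitely divisible} if, for each $n$, it is the $n$-th convolution power of a probability measure on the semigroup $\Omega(M)\times\Omega(N)\times\R^*$.

\sub{3.2. The construction.}
Let $\fP\in\SHel(M,N)$, and put $c_0=\lambda\{0\}$, $c_\infty=\lambda\{\infty\}$. Take a Poisson process $\{(m_i,n_i,x_i)\}$ with intensity $\wt P$ and an independent standard Gaussian variable $\cal N$. Let $\bm$ consist of the points $m_i\ne\infty$, and let $\bn$ consist of the points $n_i\ne\infty$. Put
$$
X=e^{2\sqrt b\,{\cal N}-2b+c_0-c_\infty}\lim_{\epsilon\to0}X_\epsilon,\qquad
X_\epsilon=\exp\Bigl\{-\int\limits_{|\log x|>\epsilon}(x-1)\,d\wt P\Bigr\}\prod_{|\log x_i|>\epsilon}x_i.
$$
The limit exists a.s. and lies in $\R^*$. Indeed, $\int_{|\log x|\le1}\log^2x\,d\wt P<\infty$, so the compensated sums of the small $\log x_i$ converge, and $x-1-\log x=O(\log^2x)$ near $1$. Define
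$$
\omega(\fP)=e^{-c_0}\cdot\bigl(\text{the distribution of }(\bm,\bn,X)\bigr).
$$

For $0\le\Re w\le1$ put
$$
k_w(x)=\frac{1-w+wx-x^w}{(\sqrt x-1)^2},\qquad k_w(0)=1-w,\quad k_w(1)=2w(1-w),\quad k_w(\infty)=w.
$$
For $0<\Re w<1$ this function is continuous on $[0,\infty]$, and $k_{1/2}=1/2$. For simple $f$, $g$ we have
\begin{multline}\label{main}
\int e_f(\bm)e_g(\bn)x^w\,d\omega(\fP)=\\
=\exp\Bigl\{\int\bigl[(1+f(m))(1+g(n))-1\bigr]x^w\,dP-\int f\,d\mu-\int g\,d\nu-\int k_w\,d\lambda\Bigr\}.
\end{multline}
To see this, apply Campbell's formula $\E\prod(1+\phi)=\exp\int\phi\,d\wt P$ with $X_\epsilon$ in place of its limit, and let $\epsilon\to0$. The passage to the limit is justified as follows. The region where $|\log x|>1$, or $f(m)\ne0$, or $g(n)\ne0$, has finite $(1+x)\wt P$-measure, so dominated convergence applies to its contribution. The other points are independent of these and contribute to $X_\epsilon$ a martingale bounded in $L^2$.

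Take $(w,g)=(0,0)$ and then $(w,f)=(1,0)$ in (\ref{main}). We see that $\omega(\fP)$ projects to $e^{-c_0}\pi_{\mu_P}$, and $x\omega(\fP)$ projects to $e^{-c_\infty}\pi_{\nu_P}$. A Poisson configuration of intensity $\mu-\mu_P$ is empty with probability at least $e^{-c_0}$, so $e^{-c_0}\pi_{\mu_P}\le\pi_\mu$. The same holds for $N$. Hence $\omega(\fP)$ is a subpolymorphism, and it is a polymorphism exactly when $\fP\in\Hel(M,N)$.

For $q\in G$ we have $\bn=q\bm$, and $X$ is a function of $\bm$. So $\omega(q)$ is the transformation $\bm\mapsto q\bm$ together with its Radon--Nikodym derivative.

\st{Theorem A.}
{\it Let $M$, $N$, $K$ be arbitrary measure spaces.

{\rm a)} The map $\omega$ is a homeomorphism of the one-point compactification of $\SHel(M,N)$ onto a closed subset of $\SPol(\Omega(M),\Omega(N))$. The added point goes to the zero measure.

{\rm b)} For $\fP\in\Hel(M,N)$ and $\fQ\in\Hel(N,K)$ we have $\omega(\fQ\fP)=\omega(\fQ)\omega(\fP)$. On $\vv$-polymorphisms, $\omega$ is the functor of} \cite{N02}.

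{\it {\rm c)} The set $\omega(\Hel(M,N))$ consists of all infinitely divisible polymorphisms $\Omega(M)\to\Omega(N)$.}

\st{Theorem B.}
{\it Let $\mu$ be continuous and infinite. The closure of $\omega(\Gms_\infty)$ in $\Pol(\Omega(M),\Omega(M))$ is $\omega(\Hel(M,M))$. Its closure in $\SPol(\Omega(M),\Omega(M))$ is $\omega(\SHel(M,M))\cup\{0\}$. The same holds for $\omega(G)$. The product extends from $\Hel(M,M)$ to a separately continuous product on $\SHel(M,M)$.}

\sub{3.3. Matching summation.}
Let $M$, $N$ be finite sets. Consider two configurations with multiplicities $r_i$ and $s_j$, and let $S$, $T$ be their sets of particles. Expand (\ref{main}) in the variables $1+f(i)$, $1+g(j)$. The corresponding matrix element of $\omega(\fP)$ is
\begin{equation}\label{match}
\frac{\kappa}{\prod r_i!\prod s_j!}*\sum_{J}\Bigl\{\prod_{s\in{\rm Dom}\,J}\fp_{s,Js}*\prod_{s\notin{\rm Dom}\,J}\fp_{s\infty}*\prod_{t\notin{\rm Im}\,J}\fp_{\infty t}\Bigr\}.
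\end{equation}
Here $J$ runs over partial bijections $S\to T$, a particle used as an index stands for its position, and products are convolutions on $\R^*$. The measure $\kappa$ is the matrix element of two empty configurations:
$$
\int x^w\,d\kappa=\exp\Bigl\{-\int x^w\,dP-\int k_w\,d\lambda\Bigr\}.
$$
For a $\vv$-polymorphism the expression in braces equals
$$
-\|P\|-w\int(x-1)\,d\wt P+\int(x^w-1)\,d\fp_{\infty\infty},
$$
and (\ref{match}) becomes formula (18) of \cite{N02}.

For general $M$, $N$, take in (\ref{main}) functions that are constant on the finite elements of two partitions and vanish on the infinite ones. We see that the image of $\omega(\fP)$ in the configuration spaces of the finite quotients is given by (\ref{match}). In \cite{N02} the functor is defined as the inverse limit of these images. This proves the last claim of Theorem A.b.

\sub{3.4. Proof of Theorem A.a.}
Let $\fP_j\to\fP$ and $\Re w=1/2$. By (\ref{bound}), the part of the first integral in the exponent of (\ref{main}) with $x\notin[\epsilon,1/\epsilon]$ is $O(\sqrt\epsilon)$, uniformly in $j$. Since $k_w$ is continuous, the right side of (\ref{main}) converges. By Lemma 1.1, $\omega(\fP_j)\to\omega(\fP)$. Next,
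\begin{equation}\label{half}
\int\sqrt x\,d\omega(\fP)=e^{-\|\lambda\|/2}.
\end{equation}
So $\omega(\fP)\ne0$, and $\omega(\fP_j)\to0$ if $\|\lambda_j\|\to\infty$. By Lemma 2.1 it remains to prove injectivity.

For $w\in(0,1)$ and real $f$, $g$, the measure $\omega(\fP)$ determines the exponent in (\ref{main}), and in particular $\int k_w\,d\lambda$. The second derivative of this integral in $w$ is minus the Mellin transform of $(\log x)^2(\sqrt x-1)^{-2}\lambda|_{\R^*}$. This determines $\lambda|_{\R^*}$, and then the remaining term $c_0(1-w)+c_\infty w$ determines $c_0$ and $c_\infty$. Taking multiples of indicator functions for $f$ and $g$, we recover the Mellin transforms of all $\fp[A,B]$. These determine $P$.
\qed

\sub{3.5. Proof of Theorem A.b.}
Fix $w$ with $\Re w=1/2$. For $\fQ\in\Hel(N,K)$ and $g\in L^2(K)$ put
\begin{gather*}
\Phi_\fQ(g)(n)=\int(1+g(k))y^w\,dQ_n(k,y)-1,\\
\sigma_\fQ(g)=\int\chi_g\,d\wt Q-2b(\fQ)w(1-w),\\
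\chi_g(k,y)=g(k)(y^w-y)+y^w-1-w(y-1).
\end{gather*}
We have $|y^w-1|\le C|\sqrt y-1|$ and $|y^w-y|\le C\sqrt y\,|\sqrt y-1|$, and $k_w$ is bounded. By the Cauchy--Schwarz inequality, $\chi_g$ is integrable, and $\Phi_\fQ:L^2(K)\to L^2(N)$ and $\sigma_\fQ$ are continuous affine maps. Formula (\ref{main}) now reads
$$
T_w(\omega(\fQ))\,e_g=e^{\sigma_\fQ(g)}\,e_{\Phi_\fQ(g)}.
$$
This holds for simple $g$, and hence for all $g\in L^2(K)$.

Put $h=\Phi_\fQ(g)$ and $\fR=\fQ\fP$. It suffices to show that
$$
\Phi_\fR(g)=\Phi_\fP(h),\qquad \sigma_\fR(g)=\sigma_\fQ(g)+\sigma_\fP(h).
$$
The first equality is immediate from (\ref{prod}). For the second, use the identity
$$
\chi_g(k,xy)=x\chi_g(k,y)+\bigl[(1+g(k))y^w(x^w-x)+(1-w)(x-1)\bigr]
$$
and integrate against $dQ_n\,d\wt P$. The $Q_n$-integral of the bracket is $\chi_h(n,x)$. Since $\nu_P=\nu$, the term $x\chi_g(k,y)$ gives $\int_{n\in N}\chi_g\,d\wt Q$. The last term of (\ref{prod}) supplies the integral over $n=\infty$. The Gaussian parameters add, and the equality follows.
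\qed

\sub{3.6. Proof of Theorem A.c.}
Let $\fP\in\Hel(M,N)$. The construction 3.2, applied to $(\wt P/n,b/n)$ and the measures $\mu/n$, $\nu/n$, gives an $n$-th root of $\omega(\fP)$.

Conversely, let $\fR$ be infinitely divisible, and fix partitions $\cU$, $\cV$ of $M$, $N$. Consider the random vector $(\vec r,\vec s,\log x)\in\R^k\times\R^l\times\R$, where $\vec r$ and $\vec s$ count the particles in the finite elements of $\cU$ and $\cV$. Under $\fR$ it is infinitely divisible. Let $\cL$ be its L\'evy measure. Since $\int x\,d\fR=1$, we have $\int_{x>2}x\,d\cL<\infty$. Under $x\fR$ the vector is infinitely divisible with the same Gaussian covariance and with L\'evy measure $x\cL$. These are standard facts on exponential moments, see \cite[Theorem 25.17]{Sato}.

Under $\fR$ the coordinates of $\vec r$ are independent Poisson variables with means $\mu_i$. Under $x\fR$ the same is true of $\vec s$, with means $\nu_j$. Hence only $\log x$ has a Gaussian component; let $4b$ be its variance. Also, $\cL$-almost everywhere each of $\vec r$, $\vec s$ is zero or a basis vector. So $\cL$ is a matrix $(\fp_{\alpha\beta})$ of measures on $\R^*$, the index $\infty$ standing for the zero vector, and
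$$
\sum_\beta\|\fp_{i\beta}\|=\mu_i,\qquad\sum_\alpha\|x\fp_{\alpha j}\|=\nu_j,\qquad
\sum_{\alpha,\beta}\int(\sqrt x-1)^2\,d\fp_{\alpha\beta}<\infty.
$$
Let $u_i$, $v_j$ be the normalized restrictions of $\mu$, $\nu$ to $M_i$, $N_j$, and let $u_\infty=v_\infty=\delta_\infty$. Define $\fP_{\cU\cV}\in\Hel(M,N)$ by the number $b$ and the measure
$$
\wt P=\sum_{\alpha,\beta}u_\alpha\times v_\beta\times\fp_{\alpha\beta}
+\mu|_{M_\infty}\times\delta_\infty\times\delta_1+\delta_\infty\times\nu|_{N_\infty}\times\delta_1.
$$
Under $\omega(\fP_{\cU\cV})$ our vector has the same L\'evy measure and covariance as under $\fR$. So the two distributions differ by a shift. Its first component is zero by the marginal of $\vec r$. Its last component is zero because $x$ has mean $1$ in both cases. Its middle component is then zero by the marginal of $\vec s$ under the measures weighted by $x$.

Thus, for fixed simple $f$ and $g$, the integrals of $e_fe_gx^w$ against $\omega(\fP_{\cU\cV})$ and $\fR$ agree once the partitions are fine enough. By Lemma 1.1, $\omega(\fP_{\cU\cV})\to\fR$. By part a), $\fR=\omega(\fP)$ for some $\fP$, and $\fP\in\Hel(M,N)$ because $\fR$ is a polymorphism.
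\qed

\sub{3.7. Proof of Theorem B.}
The closures are given by Lemma 2.2 and Theorem A.a. The closure in $\SPol$ is a semigroup by separate continuity. A product of two nonzero elements is nonzero: approximate the factors, one after the other, by elements of $G$ and use (\ref{tri}) and (\ref{half}). So $\omega$ transfers the product to $\SHel(M,M)$.
\qed

\sect{4. Unitary representations}

From now on $\mu$ is continuous and infinite. For $q\in\Gms(M)$ we put $T_w(q)f=(f\circ q)(q')^w$, as in 1.2.

\st{Theorem C.}
{\it Let $\rho$ be a unitary representation of $G$ in a Hilbert space $H$.

{\rm a)} The representation $\rho$ has a unique weakly continuous extension to $\SHel(M,M)$. This extension is a representation of the semigroup by contractions.

{\rm b)} We have $\rho=\rho_0\oplus\rho_1$, where $\rho_0$ extends to a unitary representation of $\Gms(M)$, and $\rho_1(q)\to0$ weakly as $\|\sqrt{q'}-1\|_2\to\infty$.

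{\rm c)} Let $q_j\in G$. The sequence $\rho(q_j)$ converges weakly for every $\rho$ if and only if, for each $w$ with $\Re w=1/2$, the operators $T_w(q_j)$ in $L^2(M)$ and $T_w(\omega(q_j))$ in $L^2(\Omega(M))$ converge weakly.}

\st{Remarks.}
1) Part b) is an analogue of the Howe--Moore theorem \cite{HM}.

2) Part a) fails for $\Gms_\infty$ with its own $L^1$-topology. In the example of 0.2, replace $1+j^{-1/2}$ by $1+\pi/j$. Then $q_j\to1$ in $\Hel$, while the character $\exp\{i\int(q'-1)\,d\mu\}$ equals $-1$ on each $q_j$.

\sub{4.1. Frames.}
For a partition $\cU$, let $H(\cU)$ be the space of vectors fixed by all elements of $\Ams_\infty$ that preserve each $M_\alpha$. Every neighborhood of $1$ in $G$ contains such a subgroup. The vector of least norm in the closed convex hull of an orbit of the subgroup is fixed. Hence the increasing union of the spaces $H(\cU)$ is dense in $H$.

Let $\epsilon_1,\dots,\epsilon_k,\epsilon_\infty$ be the standard basis of $\R^{k+1}$, and let $S$ be the union of the rays $[0,\infty)\epsilon_\alpha$. A {\it frame} is a function $F=(F_1,\dots,F_k,F_\infty):M\to S$ such that
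$$
F-\epsilon_\infty\in L^2,\qquad \|F_i\|_2^2=\mu_i.
$$
With the $L^2$-distance, frames form a complete separable metric space $\cF$. The group $G$ acts on it by the isometries $U(q)$. The frame $F^0$ equals $\epsilon_\alpha$ on $M_\alpha$.

\st{Lemma 4.1.}
{\it For $\xi\in H(\cU)$ there is a uniformly continuous map $F\mapsto\xi(F)$ from $\cF$ to $H$ such that $\xi(F^0)=\xi$ and $\xi(U(q)F)=\rho(q)\xi(F)$.}

\st{Proof.}
The orbit of $F^0$ consists of the frames that are nonzero almost everywhere. Indeed, for such a frame there is an isomorphism $q:(M,|F|^2\mu)\to(M,\mu)$ taking $\{F_\alpha>0\}$ to $M_\alpha$. Then $q\in G$ and $F=U(q^{-1})F^0$. The orbit is dense in $\cF$. It is a $G_\delta$, since $F\mapsto\mu\{F=0\}$ is upper semicontinuous.

The stabilizer of $F^0$ fixes $\xi$, so we may put $\xi(U(q)F^0)=\rho(q)\xi$. By Effros' theorem \cite{Eff}, the orbit maps of a continuous transitive action of a Polish group on a Polish space are open. So our map is continuous at $F^0$. Both metrics are $G$-invariant, so it is uniformly continuous on the orbit and extends to $\cF$.
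\qed

Note that $\xi(F)$ is a limit of vectors $\rho(q)\xi$. Therefore $\|Z\xi(F)\|=\|Z\xi\|$ for any $Z$ commuting with $\rho(G)$. For $\xi,\eta\in H(\cU)$ we have
\begin{equation}\label{coef}
\la\rho(q)\xi,\eta\ra=\la\xi(F^0),\eta(F^q)\ra,\qquad F^q=\sqrt{q'}\cdot F^0\circ q.
\end{equation}

\sub{4.2. Central operators.}
Let $D$ be a space with a finite continuous measure. Fix a measure preserving bijection $\iota:M\sqcup D\to M$. For a frame $F$ and a nonnegative $h\in L^2(D)$, let $F\oplus h$ be the frame equal to $F$ on $\iota M$ and to $h\epsilon_\infty$ on $\iota D$.

\st{Lemma 4.2.}
{\it There is an isometry $V_h\in\rho(G)''$ such that $V_h\xi(F)=\xi(F\oplus h)$ for all $\cU$, $\xi$, $F$. The operators $Z(h,\wt h)=V_{\wt h}^*V_h$ lie in the center of $\rho(G)''$ and do not depend on $\iota$. They satisfy}
$$
Z(h_1\oplus h_2,\wt h_1\oplus\wt h_2)=Z(h_1,\wt h_1)\,Z(h_2,\wt h_2).
$$

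\st{Proof.}
Take sets $A_n\uparrow M$ of finite measure. Put $h_n=\max(h,1/n)$, and choose $D_n\subset M\setminus A_n$ of measure $\|h_n\|_2^2$. Define $g_n\in G$ as follows. On $A_n$ it equals $\iota$. It maps $D_n$ onto $\iota D$ and takes $\mu$ to $h_n^2\mu$ there. It maps the rest of $M$ onto $\iota(M\setminus A_n)$ preserving the measure.

The $L^2$-norm of $F-\epsilon_\infty$ outside $A_n$ tends to $0$, so $U(g_n)F\to F\oplus h$ for every frame $F$. By Lemma 4.1, $\rho(g_n)$ converges strongly to the required $V_h$. Thus
\begin{equation}\label{Z}
\la Z(h,\wt h)\xi(F),\eta(\wt F)\ra=\la\xi(F\oplus h),\eta(\wt F\oplus\wt h)\ra.
\end{equation}
The right side does not change if one element of $G$ is applied to both frames $F\oplus h$, $\wt F\oplus\wt h$. So it does not depend on $\iota$, and it does not change when $F$, $\wt F$ are replaced with $U(q)F$, $U(q)\wt F$. Hence $Z(h,\wt h)$ commutes with $\rho(G)$ and is central. Finally, (\ref{Z}) gives
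$Z(h_1\oplus h_2,\wt h_1\oplus\wt h_2)=V_{\wt h_1}^*Z(h_2,\wt h_2)V_{h_1}$, and the middle factor commutes with $V_{h_1}$.
\qed

Identify the center with $L^\infty(Y)$, where $Y$ is a standard probability space. On bounded sets, strong convergence becomes convergence in measure. By uniform continuity in Lemma 4.1,
\begin{equation}\label{small}
Z(h,\wt h)\to1\quad\text{strongly as }\|h-\wt h\|_2\to0,\text{ uniformly in }D,\ h,\ \wt h.
\end{equation}

\sub{4.3. A L\'evy--Khintchine formula in the center.}
Let $h$, $\wt h$ be nonnegative functions on a measure space, with $h-\wt h\in L^2$. Denote by $\tau(h,\wt h)$ the image of the measure with density $(h-\wt h)^2$ under the map $(\wt h/h)^2$. It is a finite measure on $[0,\infty]$.

\st{Lemma 4.3.}
{\it There are a measurable family of continuous functions $\psi_y$ on $[0,\infty]$ and a measurable function $c(y)\ge0$ with the following properties. We have $\Re\psi_y\ge c(y)$, and $\psi_y=0$ whenever $c(y)=0$. If we put
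$$
Z[\tau](y)=\exp\Bigl\{-\int\psi_y\,d\tau\Bigr\},
$$
then $Z(h,\wt h)=Z[\tau(h,\wt h)]$ for all step functions $h$, $\wt h$ on $D$.}

\smallskip
In particular, $Z[\tau]$ depends on $\tau$ continuously, for the weak topology on measures and the strong topology on operators. The proof uses the description of homogeneous negative definite kernels; for its real form see Fuglede \cite{Fug}.

\st{Proof.}
Let $Z_a(u,v)$ be the operator corresponding to constants $u,v\ge0$ on a space of measure $a$. By Lemma 4.2 and (\ref{small}), it is a strongly continuous semigroup of contractions in the parameter $a$. So $Z_a(u,v)=e^{-a\Psi(u,v)}$, where $\Psi(u,v)$ is an a.e. finite function on $Y$ with $\Re\Psi\ge0$. Rescaling $D$ in (\ref{Z}) gives $Z_a(tu,tv)=Z_{t^2a}(u,v)$. Hence
$$
\Psi(tu,tv)=t^2\Psi(u,v),\qquad\Psi(u,u)=0,\qquad\Psi(v,u)=\overline{\Psi(u,v)}.
$$
The operator $Z_a(u,v)$ is strongly continuous in $u$, and $(1+\Psi)^{-1}=\int_0^\infty e^{-a}Z_a\,da$. So $\Psi(u,v)$ is continuous in measure as a function of $u$.

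The kernels $Z_a(u,v)=V_v^*V_u$ are positive definite. Letting $a\to0$, we see that $\Psi$ is conditionally negative definite. Therefore the kernel $\Psi(u,0)+\Psi(0,v)-\Psi(u,v)$ is positive definite. By homogeneity it equals $uv\,\beta(\log(u/v))$ for $u,v>0$. Here $\beta$ is a positive definite function on $\R$ with values in functions on $Y$, and it is continuous in measure.

Put $\gamma=\Psi(1,0)$ and $c=\Re\gamma$, so that $\beta(0)=2c$. Apply Bochner's theorem to the integrals of $\beta(t)/(1+2c)$ over measurable subsets of $Y$, and disintegrate the resulting measure on $Y\times\R$. We get measures $\kappa_y$ on $\R$ of mass $2c(y)$ such that, for each $(u,v)$, the function $\Psi(u,v)$ agrees a.e. with
$$
\Psi_y(u,v)=\gamma(y)u^2+\overline{\gamma(y)}v^2-uv\int(u/v)^{is}\,d\kappa_y(s).
$$
The last term is $0$ if $uv=0$. In particular,
\begin{equation}\label{LK}
e^{-t}\Psi_y(e^t,1)=2c(y)(\cosh t-1)+2i\Im\gamma(y)\sinh t+\int(1-e^{its})\,d\kappa_y(s).
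\end{equation}
Taking real parts, we get $\Re\Psi_y(u,v)\ge c(y)(u-v)^2$.

Let $t_j\to0$ and $\delta_j\downarrow0$. By (\ref{small}), $Z_{a\delta_j/t_j^2}(e^{t_j},1)\to1$ for each $a>0$. Integrating against $e^{-a}da$, we see that $\delta_jt_j^{-2}\Psi(e^{t_j},1)\to0$ in measure. Thus
$$
t^{-2}\Psi(e^t,1)\quad\text{is bounded in measure as }t\to0.
$$
If $\int s^2d\kappa_y=\infty$, then $t^{-2}\Re\Psi_y(e^t,1)\to\infty$ by (\ref{LK}) and Fatou's lemma. So the second moment of $\kappa_y$ is finite for almost all $y$, and the function (\ref{LK}) is of class $C^2$. It vanishes at $t=0$. By the same boundedness, its derivative at $t=0$ also vanishes for almost all $y$.

Consequently $\psi_y(x)=\Psi_y(1,\sqrt x)/(1-\sqrt x)^2$ extends continuously to $x=1$. It has the limits $\gamma(y)$ at $0$ and $\overline{\gamma(y)}$ at $\infty$. If $c(y)=0$, then $\kappa_y=0$, and the vanishing of the derivative gives $\gamma(y)=0$, so $\psi_y=0$. Finally, $\Psi_y(u,v)=(u-v)^2\psi_y(v^2/u^2)$, and the formula for step functions follows from Lemma 4.2.
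\qed

\st{Lemma 4.4.}
{\it Let $F$, $\wt F$ be frames, and let $B$ be a set of finite measure outside which all $F_i$, $\wt F_i$, $i\le k$, vanish. Let $F_B$ be the frame equal to $F$ on $B$ and to $\epsilon_\infty$ outside $B$. Let $\tau$ be the measure $\tau(F_\infty,\wt F_\infty)$ computed on $M\setminus B$. Then}
$$
\la\xi(F),\eta(\wt F)\ra=\la Z[\tau]\,\xi(F_B),\eta(\wt F_B)\ra.
$$

\st{Proof.}
Suppose first that $F_\infty-1$ and $\wt F_\infty-1$ are simple on $M\setminus B$, and vanish there outside a set $D$ of finite measure. Take $\iota$ identical on $B$ and on $D$. Then the claim is (\ref{Z}) combined with Lemma 4.3.

In general, approximate $F_\infty$ and $\wt F_\infty$ on $M\setminus B$ in $L^2$. The left side is continuous by Lemma 4.1. The right side is continuous because $\Psi_y$ is continuous and $|\Psi_y(u,v)|\le\|\psi_y\|_\infty(u-v)^2$.
\qed

\sub{4.4. Convergence of pairs of frames.}
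Let $k\ge1$. Consider the compact set
$$
\Theta=\{(u,v)\in S\times S:\ |u|^2+|v|^2=1\}
$$
and the continuous function $x=|v|^2/|u|^2:\Theta\to[0,\infty]$. This set is a finite graph. Its vertices are $(\epsilon_\alpha,0)$, where $x=0$, and $(0,\epsilon_\beta)$, where $x=\infty$. Its open edges are indexed by pairs $(\alpha,\beta)$ and parametrized by $x\in\R^*$.

Let $W=(F,\wt F)$ be a pair of frames that equals $(\epsilon_\infty,\epsilon_\infty)$ outside a set $B$ of finite measure and does not vanish on $B$. Its {\it type} $\Lambda$ is the image of $|W|^2\mu|_B$ under $W/|W|:B\to\Theta$. We have
\begin{equation}\label{constr}
\int u_i^2\,d\Lambda=\int v_i^2\,d\Lambda=\mu_i,\qquad i\le k.
\end{equation}

\st{Lemma 4.5.}
{\it Let $W_j=(F_j,\wt F_j)$ be such pairs, and suppose that their types $\Lambda_j$ converge weakly. Let central operators $Z_j$ converge strongly. Then $\la Z_j\xi(F_j),\eta(\wt F_j)\ra$ converges.}

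\st{Proof.}
The masses $a_j=\|\Lambda_j\|$ have a positive limit by (\ref{constr}). Choose $\vartheta_j:B_j\to\Theta$ with finitely many values, uniformly within $1/j$ of $W_j/|W_j|$. The distributions of $\vartheta_j$ with respect to $a_j^{-1}|W_j|^2\mu$ converge weakly. By Skorokhod's theorem, they are the distributions of functions $\upsilon_j:[0,1]\to\Theta$ that converge a.e.

Identify $M$ with $\R$. Let $g_j$ map each level set of $\vartheta_j$, with the measure $|W_j|^2\mu$, isomorphically onto the corresponding level set of $\upsilon_j$, with the measure $a_j\,dt$. Extend it by a measure preserving map $M\setminus B_j\to\R\setminus[0,1]$. Then $g_j\in G$. The pair $U(g_j)W_j$ equals $(\epsilon_\infty,\epsilon_\infty)$ outside $[0,1]$, and on $[0,1]$ it is uniformly within $\sqrt{a_j}/j$ of $\sqrt{a_j}\,\upsilon_j$. So these pairs converge in $\cF\times\cF$.

Replacing $W_j$ with $U(g_j)W_j$ does not change the inner product, since $Z_j$ is central. It remains to apply Lemma 4.1.
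\qed

\sub{4.5. Proof of Theorem C.a.}
Let $q_j\in G$ converge to $\fP\in\SHel(M,M)$. Fix $\cU$ with $k\ge1$ and $\xi,\eta\in H(\cU)$. Write $\lambda_j$, $\fp^j_{\alpha\beta}$ for the data of $q_j$. Choose $R>1$ such that $\lambda\{R\}=\lambda\{1/R\}=0$, and put $I=(1/R,R)$. By (\ref{def}), the measures $\fp_{\alpha\beta}$ also have no atoms at the ends of $I$. Put
$$
B_j=M\setminus\{m:\ m\in M_\infty,\ q_jm\in M_\infty,\ q_j'(m)\in I\}.
$$
By (\ref{bound}), the integrals $\int_{B_j}(1+q_j')\,d\mu$ are bounded. Apply Lemma 4.4 to (\ref{coef}):
$$
\la\rho(q_j)\xi,\eta\ra=\la Z[\tau_j]\,\xi(F^0),\eta(F^{q_j}_{B_j})\ra,\qquad
\tau_j=\Bigl(\lambda_j-(\sqrt x-1)^2{\sum}'\fp^j_{\alpha\beta}\Bigr)\Big|_I.
$$
The measures $\tau_j$ converge weakly, so $Z[\tau_j]$ converges strongly.

The types $\Lambda_j$ of the pairs $(F^0,F^{q_j}_{B_j})$ have bounded masses. We claim that they have only one limit point. On the edge $(\alpha,\beta)$, the measure $\Lambda_j$ equals $(1+x)\fp^j_{\alpha\beta}$, with $I$ removed in the case of the edge $(\infty,\infty)$. Outside $I$ we have $\fp^j_{\infty\infty}=(\sqrt x-1)^{-2}\lambda_j-\sum'\fp^j_{\alpha\beta}$. So $\Lambda_j$ converges vaguely on all open edges.

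The masses of a limit point at $(\epsilon_i,0)$ and $(0,\epsilon_i)$, $i\le k$, are then determined by (\ref{constr}). Outside $I$, the image of $\Lambda_j$ in $[0,\infty]$ is $(1+x)(\sqrt x-1)^{-2}\lambda_j$. Hence a limit point has total mass $\lambda\{0\}$ over $x=0$ and $\lambda\{\infty\}$ over $x=\infty$. This determines the masses at the last two vertices and proves the claim.

By Lemma 4.5, $\rho(q_j)$ converges weakly. Interlacing two sequences shows that the limit $\rho(\fP)$ depends only on $\fP$. Since $G$ is dense, a diagonal argument shows that $\fP\mapsto\rho(\fP)$ is weakly continuous, and the extension is unique. It is multiplicative because both products are separately continuous.
\qed

\sub{4.6. Proof of Theorem C.b and C.c.}
Let $\rho_0$ and $\rho_1$ correspond to the central projections $\{c=0\}$ and $\{c>0\}$. Fix $\cU$ with $k\ge1$. For a sequence $q_j\in G$ put $A=M_1\cup\dots\cup M_k$ and $B_j=A\cup q_j^{-1}A$.

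{\it The representation $\rho_1$.} Let $\|\lambda(q_j)\|\to\infty$. Passing to a subsequence, we may assume that one of the quantities
$$
\int_{M\setminus B_j}\bigl(\sqrt{q_j'}-1\bigr)^2d\mu,\qquad\int_{A\setminus q_j^{-1}A}q_j'\,d\mu,\qquad\mu(q_j^{-1}A\setminus A)
$$
tends to infinity. In the first case, Lemma 4.4 with $B=B_j$ gives $\|\tau_j\|\to\infty$ and
$$
|\la\rho_1(q_j)\xi,\eta\ra|\le\|e^{-c\|\tau_j\|}\xi\|\,\|\eta\|\to0.
$$
In the second case, choose $C_j\subset A\setminus q_j^{-1}A$ with $\mu(C_j)\to0$ and $\int_{C_j}q_j'\,d\mu\to\infty$. Replace $F^0$ by $0$ on $C_j$, and rescale its finite components to get a frame. This changes (\ref{coef}) by $o(1)$. Now Lemma 4.4 applies with $B=B_j\setminus C_j$, and again $\|\tau_j\|\to\infty$. The third case is the second one for $q_j^{-1}$.

{\it The representation $\rho_0$.} Here $Z[\tau]=1$. Let two frames $F$, $\wt F$ have the same finite components. Lemma 4.4, with $B$ equal to the support of these components, gives $\la\xi(F),\xi(\wt F)\ra=\|\xi\|^2$. So $\xi(F)=\xi(\wt F)$. Thus in (\ref{coef}) we may replace the last components of both $F^0$ and $F^{q_j}$ by $1_{M\setminus B_j}$. The type of the new pair equals $(1+x)\fp^j_{il}$ on the edges $(i,l)$ with $i,l\le k$. The rest of its mass is at the vertices with finite indices.

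Suppose that $T_w(q_j)$ converges weakly in $L^2(M)$ for all $w$ with $\Re w=1/2$. The measures $\sqrt x\,\fp^j_{il}$ are tight and their Mellin transforms converge, so they converge weakly. By (\ref{constr}) the types converge. By Lemma 4.5,
\begin{equation}\label{rho0}
\rho_0(q_j)\ \text{converges weakly.}
\end{equation}
If $q_j\to1$ in $\Gms(M)$, apply this to $q_1,1,q_2,1,\dots$. We get $\rho_0(q_j)\to1$ weakly, hence strongly. So $\rho_0$ is continuous in the topology of $\Gms(M)$.

The subgroup $G$ is dense in $\Gms(M)$. Indeed, one can keep a given $q$ on a large set on which $1+q'$ is integrable, and redefine it on the complement so as to preserve the measure. A continuous homomorphism from a dense subgroup of a Polish group to a Polish group extends to the whole group. This proves b).

In c), necessity is clear, since the adjoints of the listed operators form unitary representations of $G$. Conversely, if these operators converge, then $\omega(q_j)$ converges by Lemma 1.1. If the limit is nonzero, we use Theorem A.a and part a). If it is zero, then $\|\lambda(q_j)\|\to\infty$, so $\rho_1(q_j)\to0$, while $\rho_0(q_j)$ converges by (\ref{rho0}).
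\qed

\sect{5. Quasiinvariant actions}

\st{Theorem D.}
{\it Let $(A,\alpha)$ be a probability space, and let $\theta:G\to\Gms(A)$ be a continuous homomorphism.

{\rm a)} The map $\theta$ extends uniquely to a continuous homomorphism from $\SHel(M,M)$ to $\SPol(A,A)$.

{\rm b)} This extension maps $\Hel(M,M)$ into $\Pol(A,A)$ if and only if $\theta(\Ams_\infty)$ preserves a probability measure equivalent to $\alpha$.}

\smallskip
Part a) follows from Lemma 1.1 and Theorem C.a, applied to the unitary representations $\rho_w(q)=T_w(\theta(q))^*$, $\Re w=1/2$. We prove b).

\sub{5.1. Necessity.}
Let $\fZ\in\Hel(M,M)$ be given by $\lambda=0$ and $P=\mu\times\delta_\infty\times\delta_1+\delta_\infty\times\mu\times\delta_1$. Then $\fZ q=\fZ$ for $q\in\Ams_\infty$. So the function $\phi=T_{1/2}(\theta(\fZ))1$ is fixed by all $T_{1/2}(\theta(q))$, $q\in\Ams_\infty$. If $\theta(\fZ)$ is a polymorphism, then $\phi>0$ a.e., and $\phi^2\alpha$ is a finite invariant measure equivalent to $\alpha$.

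\sub{5.2. Reduction to the Gaussian elements.}
Passing to an equivalent probability measure amounts to conjugation by an invertible polymorphism. So we may assume that $\theta(\Ams_\infty)$ preserves $\alpha$. Then $1\in H(\cU)$ for the partition with $k=0$ and every $\rho_w$.

Let $\fu(\fP)$ be the projection of $\theta(\fP)$ to $\R^*$. By Lemma 4.4 with $B=\varnothing$, and by continuity,
\begin{equation}\label{sph}
\la\rho_w(\fP)1,1\ra=\la Z[\lambda(\fP)]1,1\ra,
\end{equation}
where $Z[\cdot]$ refers to $\rho_w$. Hence $\fu(\fP)$ depends only on $\lambda(\fP)$.

Any Hellinger polymorphism has the form $\fG_b\fP_0$ with $b(\fP_0)=0$. By Lemma 2.2, $\lambda(\fP_0)=\lambda(q)$ for some $q\in G$. So $\|\fu(\fP_0)\|=\|x\fu(\fP_0)\|=1$, and $\theta(\fP_0)$ is a polymorphism. It remains to treat $\fG_b$.

\sub{5.3. The Gaussian elements.}
Let $M=\R$, $n>b$, and $\sigma\in\{\pm1\}^n$. Put
$$
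F_\sigma=1+\sqrt{b/n}\,\sum_{i=1}^n\sigma_i1_{[n+i-1,\,n+i)}.
$$
Let $q_\sigma$ be the increasing map that is identical on $(-\infty,n]$ and has derivative $F_\sigma^2$. As $n\to\infty$, both $q_\sigma$ and $q_\sigma^{-1}$ tend to $\fG_b$, uniformly in $\sigma$. Put $\rho=\rho_{1/2}$ and $\fu=\fu(\fG_b)$. It follows that $\rho(\fG_b)$ is self-adjoint, and that $x\fu$ is the image of $\fu$ under $x\mapsto1/x$. So it suffices to prove that $\|x\fu\|=1$.

Apply Lemma 4.1 with $\xi=1$, and put
$$
f_n(\sigma,a)=\xi(F_\sigma)(a)=\sqrt{\theta(q_\sigma)'(a)}.
$$
Give $\{\pm1\}^n$ the uniform measure. On $\{\pm1\}^n\times A$ the function $f_n^2$ has mean $1$, and its distribution converges vaguely to $\fu$. Thus we must show that {\it the functions $f_n^2$ are uniformly integrable}.

First, the averages $\bar f_n(a)=\E_\sigma f_n(\sigma,a)$ converge in $L^2(A)$. Indeed, they converge weakly to $\rho(\fG_b)1$. For independent $\sigma$, $\wt\sigma$, the measure $\tau(F_\sigma,F_{\wt\sigma})$ tends to $2b\delta_1$ in probability. By Lemma 4.4 and (\ref{sph}),
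$$
\|\bar f_n\|_2^2=\E\la Z[\tau(F_\sigma,F_{\wt\sigma})]1,1\ra\to\la\rho(\fG_{2b})1,1\ra=\|\rho(\fG_b)1\|_2^2.
$$

Next we use hypercontractivity. For $0<r<1$ let $N_rf(\sigma)=\E f(\wt\sigma)$, where now $\wt\sigma$ is obtained from $\sigma$ by flipping each sign independently with probability $(1-r)/2$. Bonami's inequality \cite{Bon} states that, for all $n$,
$$
\|N_rf\|_2\le\|f\|_{1+r^2},\qquad\|N_rf\|_p\le\|f\|_2,\quad\text{where }p=1+r^{-2}>2.
$$
We have $\E\|F_\sigma-F_{\wt\sigma}\|_2^2=2b(1-r)$. Fix $\delta>0$. The map $\xi(\cdot)$ is bounded and uniformly continuous, so there is $r$, independent of $n$, such that
$$
\int_A\|f_n(\cdot,a)-N_rf_n(\cdot,a)\|_2^2\,d\alpha(a)\le\delta^2.
$$
Call a point $a$ {\it good} if the function $f=f_n(\cdot,a)$ satisfies $\|f-N_rf\|_2\le\frac12\|f\|_2$. Let $g_n=N_rf_n$ for good $a$, and $g_n=0$ otherwise. Then $f_n$ and $g_n$ are within $2\delta$ of each other in $L^2(\{\pm1\}^n\times A)$.

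For good $a$ we have $\|f\|_2\le2\|N_rf\|_2\le2\|f\|_{1+r^2}$. By H\"older's inequality, $\|f\|_2\le C\|f\|_1=C\bar f_n(a)$, where $C$ depends only on $r$. Hence $\|g_n(\cdot,a)\|_p\le C\bar f_n(a)$ for all $a$. For any $s,t>0$ this gives
$$
\int_A\E_\sigma\bigl[g_n^2\,1_{g_n>t}\bigr]\,d\alpha\le C^2\int_{\bar f_n>s}\bar f_n^2\,d\alpha+t^{2-p}(Cs)^p.
$$
Since $\bar f_n$ converges in $L^2$, the functions $g_n^2$ are uniformly integrable. As $\delta$ is arbitrary, so are the functions $f_n^2$. This proves Theorem D.
\qed

\end{document}
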